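\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
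\newcommand{\lra}{\longrightarrow}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}

\title{Witt groups of function fields of projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To a polarized normal projective variety over a field of characteristic not~$2$ we attach a division ring with involution. The cokernel of the residue map on the Witt group of the function field embeds in the Witt group of this ring. The embedding belongs to a six-term exact sequence, in which stable self-dual sheaves serve as the prime divisors of the division ring. Milnor's exact sequence and the two five-term sequences of Qu\'eguiner-Mathieu and Tignol for conics correspond to genus zero. Moreover, the least degree of a family of local Witt classes, modulo residues of global forms, is proportional to the anisotropic dimension of the associated hermitian form.
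\end{abstract}

\maketitle

\section{Introduction}

We first carry out a construction and then apply it to Witt groups. The construction occupies Sections~\ref{sec:sheaves} and~\ref{sec:ring}. It starts from a normal projective variety $X$ over a field $k$ of characteristic not~$2$, with an ample divisor and an invertible sheaf $\cL$. The dimension of $X$ is any positive integer, and no rational point is required. Only $X=\PP^1$ with $\deg\cL$ odd is left out. Let $\cS$ be the category of reflexive sheaves that are semistable of slope $\frac12\deg\cL$. In the derived category of $X$, we kill $\cS$ and the sheaves supported in codimension~$2$. What remains turns out to be the category of graded vector spaces over a division ring $\Delta$; see Theorem~\ref{thm:ring}. Killing the torsion sheaves instead would leave the function field $F$ of $X$. Thus $\Delta$ is a second, noncommutative, function field of $X$. Duality with values in $\cL$ gives it an involution.

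\medbreak

In Sections~\ref{sec:octagon} and~\ref{sec:degrees} we use $\Delta$ to describe the kernel and the cokernel of the residue map $\delta\colon W(F)\to\bigoplus_\p W(k(\p))$, twisted by $\cL$, where $\p$ runs over the points of codimension~$1$. The main result is an exact sequence
\begin{multline}\label{eq:six}
0\lra W^-(\Delta)\overset{\partial}{\lra}\bigoplus_\cV W^+(\cV)\overset{\rho}{\lra}W(F)\overset{\delta}{\lra}\bigoplus_\p W(k(\p))\\
\overset{t}{\lra}W^+(\Delta)\overset{\partial}{\lra}\bigoplus_\cV W^-(\cV)\lra0;
\end{multline}
see Theorem~\ref{thm:octagon}. Here $\cV$ runs over the self-dual stable sheaves in $\cS$. The groups $W^\pm(\Delta)$ and $W^\pm(\cV)$ are the Witt groups of hermitian and skew-hermitian forms over $\Delta$ and over the finite-dimensional division algebra $\End\cV$, with signs fixed in Section~\ref{sec:octagon}. In particular, a family $z=(z_\p)$ of local Witt classes is the family of residues of a form over $F$ if and only if the single hermitian form $t(z)$ is hyperbolic. We prove the theorem with coefficients in a division algebra with involution, in which case \eqref{eq:six} closes up into an octagon.

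The form $t(z)$ also measures how far $z$ can be simplified. Put $\deg z=\sum_\p\deg\p\cdot\dim(z_\p)_{\mathrm{an}}$. For a positive integer $\nu$ that does not depend on $z$, Theorem~\ref{thm:degree} states that
\begin{equation}\label{eq:degree}
\min_{b\in W(F)}\deg\bigl(z-\delta(b)\bigr)=\frac\nu2\,\dim_\Delta t(z)_{\mathrm{an}}.
\end{equation}

The model for \eqref{eq:six} is Milnor's sequence for $\PP^1$, completed by Scharlau's reciprocity law; see \cite{Mil} and \cite[Chapter~6]{Sch}. Geyer, Harder, Knebusch and Scharlau \cite{GHKS} proved a reciprocity law on every curve, which gives a necessary condition for $z$ to be a family of residues. Conics were treated by Parimala \cite{Par} and Pfister \cite{Pf}. Qu\'eguiner-Mathieu and Tignol \cite{QT} expressed the answer for the conic of a quaternion algebra $Q$ as two five-term sequences involving forms over $Q$, and they drew attention to the resemblance between the two. Their paper is our starting point. Related results are the computation of the Witt ring of an elliptic curve by Arason, Elman and Jacob \cite{AEJ}, and Xie's exact sequences for quadrics \cite{Xie}.

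In Section~\ref{sec:examples} we identify $\Delta$ in three cases. For a conic, $\Delta$ is $Q$ or $k$ according to the class of $\cL$, and both five-term sequences arise from \eqref{eq:six}, which accounts for their resemblance. For a curve of genus one, $\Delta$ is a central division algebra over the function field of the Jacobian. For the projective plane, $\Delta$ is the free skew field on two generators.

The last example also shows the limits of the result. In general $\Delta$ is infinite-dimensional over its center, and we do not compute its Witt groups in closed form. Also, although \eqref{eq:six} applies to Severi--Brauer varieties of every degree, it does not decide whether anisotropic orthogonal involutions remain anisotropic over their function fields.

Producing a division ring by killing the objects on which an additive function vanishes is an idea of Cohn \cite{Cohn} and Schofield \cite{Scho} in the setting of hereditary rings. An analogue on the Fargues--Fontaine curve is the division algebra of Colmez \cite{Col}, in the interpretation of Le Bras \cite{LB}. For the passage to Witt groups we rely on Balmer's localization theorem \cite{Bal}.

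\subsection*{Notation}
The field $k$ has characteristic not~$2$. The variety $X$ is normal, projective and geometrically integral, of dimension $d\geq1$, and $H$ is an ample divisor on $X$. A point $\p$ of codimension~$1$ has local ring $\OO_\p$, residue field $k(\p)$ and degree $\deg\p=\p\cdot H^{d-1}$. We fix an invertible sheaf $\cL$, and \emph{we assume that $\deg\cL$ is even if $X\simeq\PP^1$}. We also fix a finite-dimensional central division $k$-algebra $D$ with an involution $\sigma$ of the first kind. We write $\cD$, $\cD_\p$, $D(\p)$, $D_F$ for the tensor products of $D$ with $\OO_X$, $\OO_\p$, $k(\p)$, $F$. The case $D=k$ is the one discussed above. The letter $\eps$ denotes a sign.

\section{Sheaves in codimension one}\label{sec:sheaves}

This section sets up the category in which we work. Apart from Lemma~\ref{lem:ext}, the material is standard; compare \cite{MP}.

\subsection{Bundles and torsion objects}
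Let $\cC$ be the quotient of the category of coherent right $\cD$-modules by the Serre subcategory of modules supported in codimension at least~$2$. An object $M$ has a generic fiber $M_F$ and stalks $M_\p$, and exactness can be tested on stalks. We call $M$ \emph{torsion} if $M_F=0$, and we call it a \emph{bundle} if it has no nonzero torsion subobject.

A torsion object $T$ amounts to a finite family of $\cD_\p$-modules of finite length, and $\Hom(M,T)=\bigoplus_\p\Hom(M_\p,T_\p)$. Taking reflexive hulls identifies bundles with reflexive $\cD$-modules. Hence the morphisms between two bundles form a finite-dimensional $k$-vector space. Each ring $\cD_\p$ is a maximal order, so the stalks of a nonzero bundle are projective generators. In particular,
\begin{equation}\label{eq:homtors}
\Hom(\cE,T)\neq0\quad\text{for every bundle $\cE\neq0$ and every torsion object $T\neq0$.}
\end{equation}
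We write $\bD$ for the bounded derived category of $\cC$.

\begin{lem}\label{lem:hered}
In $\cC$ we have $\Ext^i=0$ for $i\geq2$, and $\Ext^1(\cE,T)=0$ if $\cE$ is a bundle and $T$ is torsion. Consequently, every object of $\cC$ is the direct sum of a bundle and a torsion object, and every $M\in\bD$ is isomorphic to $\bigoplus_nH^n(M)[-n]$.
\end{lem}

\begin{proof}
We compute in the corresponding quotient of the category of quasi-coherent $\cD$-modules, which is locally noetherian. Since the stalk functors are exact, $D_F$-modules and injective $\cD_\p$-modules define injective objects there. A bundle $\cE$ thus has the injective resolution
\begin{equation}\label{eq:res}
0\lra\cE\lra\cE_F\lra\bigoplus_\p\cE_F/\cE_\p\lra0.
\end{equation}
A $\cD_\p$-module $T$ of finite length has an injective resolution of length~$1$, because $\cD_\p$ is hereditary. Every object is an extension of a bundle by a torsion object, so $\Ext^i=0$ for $i\geq2$. The resolution of $T$ also gives $\Ext^1(\cE,T)=\Ext^1_{\cD_\p}(\cE_\p,T)=0$. The last statement is a formal consequence.
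\end{proof}

\subsection{Duality}
For a bundle $\cE$, let $\cE^*=\sHom_\cD(\cE,\cD\otimes\cL)$, made into a right module through $\sigma$. Every object of $\cC$ has a resolution of length~$1$ by bundles, so $*$ extends to a duality on $\bD$. We denote the shifted duality by $M^\sharp=M^*[1]$. It is computed by the resolution \eqref{eq:res} of $\cD\otimes\cL$, whose last term is
\[
\cK=\bigoplus_\p D\otimes_k(\cL_F/\cL_\p).
\]
If $T$ is torsion, then $T^\sharp=\sHom_\cD(T,\cK)$ is again a torsion object. For $M$, $N\in\cC$ we get
\begin{equation}\label{eq:polar}
\Hom_\bD(M,N^\sharp)=
\frac{\{\text{sesquilinear maps }N\times M\to\cK\}}
{\{\text{polar parts of sesquilinear maps }N_F\times M_F\to D\otimes_k\cL_F\}},
\end{equation}
compatibly with pullback in both variables. By a \emph{torsion form} we mean a torsion object $T$ with a nonsingular $\eps$-hermitian form $\beta\colon T\times T\to\cK$. We normalize signs so that this is an $\eps$-symmetric space for $\sharp$.

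\subsection{Slopes}
The rank and the degree of an object of $\cC$ are those of the underlying $\OO_X$-module. For a torsion object, $\deg T=\sum_\p\deg\p\cdot\operatorname{length}_{\OO_\p}T_\p$. The integer
\[
e(M)=2\deg M-\rk M\cdot\deg\cL
\]
is additive, so it is defined on $\bD$. For a bundle $\cE$ we have
\begin{equation}\label{eq:e}
e(\cE)=\deg\cE-\deg\cE^*=-e(\cE^*).
\end{equation}
A bundle is \emph{positive} if $e>0$ on all its nonzero quotients, and \emph{negative} if $e<0$ on all its nonzero subobjects. We let $\cS$ be the category of bundles $\cG$ with $e(\cG)=0$ such that $e\leq0$ on all subobjects of $\cG$.

The Harder--Narasimhan filtration of the underlying $\OO_X$-module (see \cite[Section~1.6]{HL}) is preserved by endomorphisms, hence by $D$. Therefore every object of $\cC$ has a canonical filtration whose successive quotients are, in this order,
\[
\text{torsion},\qquad\text{positive},\qquad\text{in }\cS,\qquad\text{negative}.
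\]
There is no nonzero morphism from one of these four classes to a later one. An object is \emph{nonnegative} if the last quotient is zero. The duality $*$ exchanges positive and negative bundles and preserves $\cS$. The category $\cS$ is closed under kernels, cokernels and extensions in $\cC$, and its objects have finite length. Its simple objects are called \emph{stable}.

The next lemma is the only place where the assumption on $\PP^1$ is used.

\begin{lem}\label{lem:ext}
If $\cE$ is a nonzero positive bundle and $\cN$ is a nonzero negative bundle, then $\Ext^1(\cE,\cN)\neq0$.
\end{lem}

\begin{proof}
Suppose $d\geq2$, and choose a point $\p$ of codimension~$1$. Let $\cN'\supset\cN$ be the bundle of sections with at most a simple pole at $\p$. In the exact sequence
\[
\Hom(\cE,\cN')\lra\Hom(\cE,\cN'/\cN)\lra\Ext^1(\cE,\cN),
\]
the first term is finite-dimensional over $k$. The second is a nonzero vector space over $k(\p)$, which is transcendental over $k$. So the third term is nonzero.

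Suppose now that $X$ is a curve of arithmetic genus $g$. Then $\Ext^1(\cE,\cN)=H^1(X,\cG)$ with $\cG=\sHom_\cD(\cE,\cN)$. Since $\sHom_{\OO_X}(\cE,\cN)\simeq\cG\otimes_kD$, the slopes $\mu=\deg/\rk$ satisfy $\mu(\cG)=\mu(\cN)-\mu(\cE)<0$. By Riemann--Roch,
\[
\chi(\cG)=\rk\cG\cdot\bigl(\mu(\cG)+1-g\bigr),
\]
which is negative if $g\geq1$. If $g=0$, then $\deg\cL$ is even, because a curve of genus zero with a divisor of odd degree is $\PP^1$. Harder--Narasimhan slopes can be computed over an algebraic closure of $k$, where they are integers. Hence $\mu(\cN)\leq\frac12\deg\cL-1$ and $\mu(\cE)\geq\frac12\deg\cL+1$, and again $\chi(\cG)<0$.
\end{proof}

\section{The division ring of a variety}\label{sec:ring}

Let $\bD_\cS\subset\bD$ be the subcategory of complexes whose cohomology lies in $\cS$. It is thick and stable under $*$. We determine the Verdier quotient
\[
\bR=\bD/\bD_\cS.
\]

\begin{defn}
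Let $\nu$ be the least value of $e$ on nonzero positive bundles. A positive bundle $\cE$ is \emph{minimal} if $e(\cE)=\nu$.
\end{defn}

Minimal bundles exist, since $\cD(mH)$ is positive for large $m$. They will play for $\Delta$ the role that invertible sheaves play for $F$.

The nonnegative objects and the negative bundles form a torsion pair in $\cC$. By \cite[Chapter~I]{HRS}, the complexes
\[
A=\cN[1]\oplus M,\qquad\text{with $\cN$ negative and $M$ nonnegative,}
\]
form the heart $\cA$ of a bounded $t$-structure on $\bD$. For such a complex, $e(A)=e(M)-e(\cN)\geq0$, and $e(A)=0$ if and only if $A\in\cS$.

\begin{lem}\label{lem:mono}
Let $\cE$ be a minimal bundle and $f\colon\cE\to A$ a nonzero morphism in $\cA$. Then the kernel of $f$ in $\cA$ lies in $\cS$, and its cokernel $A'$ in $\cA$ satisfies $e(A')=e(A)-\nu$. In $\bR$ there is an exact triangle
\[
\cE\overset{f}{\lra}A\lra A'\lra\cE[1].
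\]
In particular, $f$ is invertible in $\bR$ if $e(A)=\nu$.
\end{lem}

\begin{proof}
Let $K$ and $I$ be the kernel and the image of $f$ in $\cA$. The cohomology sequence of the triangle $K\to\cE\to I$ gives $H^{-1}(K)=0$ and an exact sequence $0\to H^{-1}(I)\to H^0(K)\to\cE$. So $K$ is a nonnegative bundle. Since $\cE$ has no nonzero morphism to an object of $\cS$, we have $I\notin\cS$. Hence $e(I)>0$ and $e(K)<\nu$. The positive part of $K$ has the same value of $e$ as $K$, so it is zero by the definition of $\nu$. Thus $K\in\cS$, and the other assertions follow.
\end{proof}

\begin{lem}\label{lem:fraction}
Let $\cE$ be a minimal bundle and $M\in\bD$. Every morphism $\cE\to M$ in $\bR$ can be written as $gf^{-1}$, where $f\colon\cE'\to\cE$ is a nonzero morphism of minimal bundles and $g\colon\cE'\to M$ is a morphism in $\bD$.
\end{lem}

\begin{proof}
Write the given morphism as $g_0s^{-1}$, where $s\colon M'\to\cE$ has its cone $K$ in $\bD_\cS$. The morphism $\cE\to H^0(K)$ is zero, so there is an exact sequence
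\[
0\lra H^{-1}(K)\lra H^0(M')\lra\cE\lra0.
\]
It shows that $H^0(M')$ is a nonnegative bundle with $e=\nu$. Its positive part $\cE'$ is therefore minimal. By Lemma~\ref{lem:hered}, the inclusion $\cE'\to H^0(M')$ lifts to a morphism $j\colon\cE'\to M'$. The morphism $f=sj$ is the composition $\cE'\to H^0(M')\to\cE$ of two morphisms that are invertible in $\bR$. It is nonzero because $\cE\notin\bD_\cS$. We take $g=g_0j$.
\end{proof}

From now on we fix a minimal bundle $E$ and put
\[
\Delta=\End_\bR(E).
\]

\begin{thm}\label{thm:ring}\leavevmode
\begin{enumerate}
\item The ring $\Delta$ is a division ring. In $\bR$ we have $E\simeq E^\sharp$, and $\Hom_\bR(E,E[i])=0$ for $i\neq0$.
\item For every $A\in\cA$, the integer $e(A)$ is divisible by $\nu$, and $A\simeq E^{e(A)/\nu}$ in $\bR$.
\item If $\cE$ is a minimal bundle and $A\in\cA$, the map $\Hom_\bD(\cE,A)\to\Hom_\bR(\cE,A)$ is injective.
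\item Every object of $\bR$ is a finite direct sum of shifts of $E$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Since $E\notin\bD_\cS$, the ring $\Delta$ is nonzero. By Lemma~\ref{lem:fraction}, a nonzero element of $\Delta$ has the form $gf^{-1}$, with $f$, $g\colon\cE'\to E$ nonzero morphisms of minimal bundles. It is invertible by Lemma~\ref{lem:mono}.

The complex $E^\sharp=E^*[1]$ lies in $\cA$, and $e(E^\sharp)=\nu$. Lemma~\ref{lem:ext} provides a nonzero morphism $E\to E^\sharp$, which is invertible in $\bR$ by Lemma~\ref{lem:mono}.

Let $\cE'$ be any minimal bundle. For $i<0$ we have $\Hom_\bD(\cE',E[i])=0$. For $i>0$ we have $\Hom_\bD(\cE',E^\sharp[i])=\Ext^{i+1}(\cE',E^*)=0$ by Lemma~\ref{lem:hered}. As $E\simeq E^\sharp$ in $\bR$, Lemma~\ref{lem:fraction} gives $\Hom_\bR(E,E[i])=0$ in both cases.

(b) We use induction on $e(A)$, the case $e(A)=0$ being clear. Write $A=\cN[1]\oplus T\oplus\cP$, with $\cN$ negative, $T$ torsion and $\cP$ a nonnegative bundle.

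Suppose first that $\cN$ or $T$ is nonzero. By Lemma~\ref{lem:ext} or by \eqref{eq:homtors}, there is a nonzero morphism $E\to A$. The induction hypothesis applies to its cokernel $A'$, and the triangle of Lemma~\ref{lem:mono} splits by~(a). This proves the claim for $A$.

Suppose next that $A=\cP$. We may replace $\cP$ by its positive part, which has the same value of $e$ and is isomorphic to $\cP$ in $\bR$. Then $\cP^\sharp=\cP^*[1]$ lies in $\cA$ and $e(\cP^\sharp)=e(\cP)$. The first case gives $\cP^\sharp\simeq E^n$ with $n=e(\cP)/\nu$. Dualizing, we get $\cP\simeq(E^\sharp)^n\simeq E^n$.

(c) Let $f\colon\cE\to A$ be nonzero. By (a) and (b), the last morphism of the triangle in Lemma~\ref{lem:mono} vanishes. So $f$ is a split monomorphism in $\bR$, with nonzero source.

(d) By Lemma~\ref{lem:hered}, it suffices to treat an object $M$ of $\cC$. It is an extension of a negative bundle $\cN$ by a nonnegative object $M'$. By (b), we have $M'\simeq E^m$ and $\cN\simeq E^n[-1]$ in $\bR$. The connecting morphism $\cN\to M'[1]$ vanishes by~(a).
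\end{proof}

Let $\cH\subset\bR$ be the full subcategory of objects isomorphic to some $E^n$. The functor $\Hom_\bR(E,-)$ identifies $\cH$ with the category of finite-dimensional right $\Delta$-vector spaces. By Theorem~\ref{thm:ring}, $\cH$ is the heart of a bounded $t$-structure on $\bR$, and it is stable under $\sharp$. Up to isomorphism, $\Delta$ does not depend on the choice of $E$.

\section{The exact octagon}\label{sec:octagon}

We use three general results on categories with duality in which $2$ is invertible. For a triangulated category, $W^i$ denotes the Witt group of the $i$-th shifted duality; it depends only on $i$ modulo~$4$.
\begin{enumerate}[label={\rm(W\arabic*)}]
\item\label{W1} If $\bD'\subset\bD$ is a thick subcategory stable under the duality, there is a long exact sequence
\[
\cdots\lra W^i(\bD')\lra W^i(\bD)\lra W^i(\bD/\bD')\lra W^{i+1}(\bD')\lra\cdots.
\]
The connecting map sends a symmetric morphism to its cone; see \cite[Theorem~6.2]{Bal} and \cite[Theorem~2.1]{BW}.
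\item\label{W2} Suppose the duality of a triangulated category preserves the heart of a bounded $t$-structure. Then $W^0$ and $W^2$ are the Witt groups of symmetric and skew-symmetric spaces in the heart, and $W^1=W^3=0$; see \cite[Section~2]{SW}.
\item\label{W3} In an abelian category with duality whose objects have finite length, the Witt group is the direct sum, over the self-dual simple objects $V$, of the Witt groups of spaces of the form $V^n$; see \cite[Section~6]{QSS}.
\end{enumerate}

We now define the groups in the octagon. Let $W^\eps(\Delta)$ be the Witt group of $\eps$-symmetric spaces in $(\cH,\sharp)$. The group $\Hom_\bR(E,E^\sharp)$ contains a nonzero element that is $\eta$-symmetric for some sign $\eta$. Its adjoint involution $\tau$ on $\Delta$ identifies $W^\eps(\Delta)$ with the Witt group of $\eps\eta$-hermitian forms over $(\Delta,\tau)$.

Likewise, let $\cV$ run over the isomorphism classes of stable objects of $\cS$ with $\cV\simeq\cV^*$. Let $W^\eps(\cV)$ be the Witt group of nonsingular $\eps$-hermitian forms on the bundles $\cV^n$, with values in $\cD\otimes\cL$. It is a Witt group of hermitian or skew-hermitian forms over $\End\cV$. By \ref{W3}, the Witt group of $\eps$-hermitian spaces in $\cS$ is $\bigoplus_\cV W^\eps(\cV)$.

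Finally, we fix a generator of $\cL_F$ and a generator of $\mathfrak m_\p^{-1}\cL_\p/\cL_\p$ for each $\p$. By \ref{W3}, the Witt group of $\eps$-hermitian torsion forms is then $\bigoplus_\p W^\eps(D(\p),\sigma)$.

There are four maps between these groups.
\begin{itemize}
\item The map $\rho$ takes the generic fiber of a space in $\cS$.
\item The residue map $\delta$ sends a form $b$ over $D_F$ to the torsion form $\cN^\vee/\cN$. Here $\cN$ is any bundle spanning the underlying space of $b$ and contained in its dual lattice $\cN^\vee$. For $\cL=\OO_X$, this is the usual family of second residues.
\item The map $t$ sends a torsion form to its image in $\bR$, which lies in $\cH$ by Theorem~\ref{thm:ring}(b).
\item The map $\partial$ is the connecting map of \ref{W1} for $\bD'=\bD_\cS$.
\end{itemize}

\begin{thm}\label{thm:octagon}
For $\eps=\pm1$, the following sequence is exact:
\begin{multline*}
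\bigoplus_\cV W^\eps(\cV)\overset{\rho}{\lra}W^\eps(D_F,\sigma)\overset{\delta}{\lra}\bigoplus_\p W^\eps(D(\p),\sigma)\\
\overset{t}{\lra}W^\eps(\Delta)\overset{\partial}{\lra}\bigoplus_\cV W^{-\eps}(\cV)\overset{\rho}{\lra}W^{-\eps}(D_F,\sigma).
\end{multline*}
The sequences for the two signs join into an exact octagon. For $D=k$, this octagon is the sequence \eqref{eq:six}.
\end{thm}

\begin{proof}
Write $\eps=(-1)^i$, and let $W^j(\bD)$ refer to the duality $*$. We localize $\bD$ in two ways.

First, let $\bD_{\mathrm{tors}}$ be the subcategory of complexes with torsion cohomology. The quotient of $\bD$ by it is the bounded derived category of $D_F$. The torsion objects form a heart in $\bD_{\mathrm{tors}}$ that is stable under $\sharp$, while the $D_F$-modules form a heart in the quotient that is stable under $*$. By \ref{W2}, the even Witt groups of $\bD_{\mathrm{tors}}$ and the odd Witt groups of the quotient vanish. So \ref{W1} breaks into exact sequences
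\begin{equation}\label{eq:first}
0\lra W^{2i}(\bD)\lra W^\eps(D_F,\sigma)\overset{\delta}{\lra}\bigoplus_\p W^\eps(D(\p),\sigma)\lra W^{2i+1}(\bD)\lra0.
\end{equation}
The connecting map is $\delta$, up to a global sign, because the cone of $\cN\to\cN^\vee$ is $\cN^\vee/\cN$.

Next, consider $\bD_\cS$. Its heart $\cS$ is stable under $*$, and the heart $\cH$ of the quotient $\bR$ is stable under $\sharp$. This time \ref{W2} shows that the odd Witt groups of the subcategory and the even Witt groups of the quotient vanish. So \ref{W1} gives exact sequences
\begin{equation}\label{eq:second}
0\lra W^{2i+1}(\bD)\lra W^\eps(\Delta)\overset{\partial}{\lra}\bigoplus_\cV W^{-\eps}(\cV)\lra W^{2i+2}(\bD)\lra0.
\end{equation}
We splice \eqref{eq:first} and \eqref{eq:second} along the groups $W^j(\bD)$. The two composite maps are induced by the functors $\bD_{\mathrm{tors}}\to\bR$ and $\bD_\cS\to\bD/\bD_{\mathrm{tors}}$, so they are $t$ and $\rho$. For $D=k$, the groups $W^-(F)$ and $W^-(k(\p))$ are zero.
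\end{proof}

Since forms over $\Delta$ can be diagonalized, we obtain a presentation of the unramified Witt group in which $\Delta$ does not appear.

\begin{cor}\label{cor:presentation}
The kernel of $\delta$ on $W^\eps(D_F,\sigma)$ is the quotient of $\bigoplus_\cV W^\eps(\cV)$ by the classes of those $\eps$-hermitian spaces in $\cS$ that have a Lagrangian subbundle dual to a minimal bundle.
\end{cor}

\begin{proof}
These classes lie in $\ker\rho$. By Theorem~\ref{thm:octagon}, it remains to see that they generate the image of $\partial$. The group $W^{-\eps}(\Delta)$ is generated by forms $\varphi\colon E\to E^\sharp$ of dimension~$1$. Write $\varphi=gf^{-1}$ as in Lemma~\ref{lem:fraction}, with $f\colon\cE\to E$. Then $\varphi$ is isometric in $\bR$ to $f^\sharp g$, which is a morphism in $\bD$. After symmetrizing, we get a $(-\eps)$-symmetric element $\xi\in\Ext^1(\cE,\cE^*)$ that represents $\varphi$. Up to a shift, the cone of $\xi$ is the middle term of the corresponding extension $0\to\cE^*\to\cG\to\cE\to0$. It lies in $\cS$, and $\cE^*$ is a Lagrangian for its form.
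\end{proof}

Take $D=k$ and $\cL=\OO_X$. Then $\OO_X$ is stable and self-dual, and $W^+(\OO_X)=W(k)$. The first three terms of \eqref{eq:six} therefore describe the Witt kernel of $F$.

\begin{cor}\label{cor:kernel}
The map $\partial$ identifies the kernel of $W(k)\to W(F)$ with the group of classes in $W^-(\Delta)$ whose residue at every $\cV\not\simeq\OO_X$ is zero.\qed
\end{cor}

\section{Transfers and degrees}\label{sec:degrees}

We first give a Gram matrix for $t$, and then prove \eqref{eq:degree}.

\subsection{The transfer map}
For a minimal bundle $\cE$, Theorem~\ref{thm:ring}(c) embeds $\Ext^1(\cE,\cE^*)$ in $\Hom_\bR(\cE,\cE^\sharp)$, which is a line over $\End_\bR(\cE)\simeq\Delta$.

\begin{prop}\label{prop:gram}
Let $(T,\beta)$ be a torsion form, and let $n=2\deg T/\nu$. There is an exact sequence
\[
0\lra\cG\lra\cE^n\xrightarrow{(u_1,\ldots,u_n)}T\lra0
\]
with $\cE$ minimal and $\cG\in\cS$. The image of $(T,\beta)$ in $\cH$ has dimension $n$. The entries of its Gram matrix are the classes in $\Ext^1(\cE,\cE^*)$ of the maps $(x,y)\mapsto\beta(u_ix,u_jy)$.
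\end{prop}

\begin{proof}
Since $e(T)=2\deg T$, Theorem~\ref{thm:ring}(b) gives an isomorphism $E^n\to T$ in $\bR$. Applying Lemma~\ref{lem:fraction} to its components in turn, we represent it by a morphism $\cE^n\to T$ in $\cC$, with $\cE$ minimal. The kernel and the cokernel of this morphism lie in $\cS$. The cokernel is also torsion, so it is zero. The last statement follows from \eqref{eq:polar}.
\end{proof}

\subsection{Reduction of the degree}
A torsion form is \emph{anisotropic} if it has no nonzero totally isotropic subobject. For $z\in\bigoplus_\p W^\eps(D(\p),\sigma)$, let $\deg z$ be the least degree of a torsion form that represents $z$. It is attained by the anisotropic representative, so
\[
\deg z=\sum_\p\deg\p\cdot\dim_{k(\p)}(z_\p)_{\mathrm{an}}.
\]

\begin{lem}\label{lem:reduction}
Let $(T,\beta)$ be an anisotropic torsion form, with class $z$. Let $u\colon\cE\to T$ be a nonzero morphism from a positive bundle. Suppose that $\beta(ux,uy)$ is the polar part of an $\eps$-hermitian form $b$ on $\cE_F$. Then $z$ is congruent modulo the image of $\delta$ to an element of smaller degree.
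\end{lem}

\begin{proof}
Let $\cE_0$ be the intersection of $\cE$ with the radical of $b$. Then $u(\cE_0)$ is totally isotropic, hence zero. The bundle $\cE/\cE_0$ is nonzero and positive, so we may assume that $b$ is nonsingular.

Let $U=u(\cE)$. Since $T$ is anisotropic, $U\cap U^\perp=0$, so $T=U\perp U^\perp$. Let $\cE^\vee\simeq\cE^*$ be the dual lattice of $\cE$ for $b$, and put $\cN=\cE\cap\cE^\vee$. An element $x\in\cE_\p$ lies in $\cE_\p^\vee$ if and only if $\beta(ux,U_\p)=0$. Hence $\cN=\ker u$.

We have $\cN^\vee=\cE+\cE^\vee$, and $b$ is integral on $\cE\times\cE^\vee$. So $\delta(b)$ is represented by
\[
\cN^\vee/\cN=(\cE/\cN)\perp(\cE^\vee/\cN)\simeq U\perp U',\qquad\text{where }U'=\cE^\vee/\cN.
\]
It follows that $z-\delta(b)$ is represented by the orthogonal sum of $U^\perp$ and the opposite of $U'$. By \eqref{eq:e},
\[
\deg U-\deg U'=\deg\cE-\deg\cE^*=e(\cE)>0.
\]
Therefore $\deg(z-\delta(b))<\deg T=\deg z$.
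\end{proof}

\begin{thm}\label{thm:degree}
For every $z\in\bigoplus_\p W^\eps(D(\p),\sigma)$,
\[
\min_{b\in W^\eps(D_F,\sigma)}\deg\bigl(z-\delta(b)\bigr)=\frac\nu2\,\dim_\Delta t(z)_{\mathrm{an}}.
\]
If the minimum is not attained at $b=0$, then Lemma~\ref{lem:reduction} applies to the anisotropic representative of $z$, with $\cE$ minimal.
\end{thm}

\begin{proof}
Let $(T,\beta)$ be the anisotropic representative of $z$, and let $h$ be its image in $\cH$. By Proposition~\ref{prop:gram},
\[
\deg z=\frac\nu2\dim_\Delta h\geq\frac\nu2\dim_\Delta t(z)_{\mathrm{an}}.
\]
Since $t\circ\delta=0$, the right side is a lower bound for every $\deg(z-\delta(b))$.

Suppose that the inequality is strict, so that $h$ is isotropic. By Lemma~\ref{lem:fraction}, an isotropic line of $h$ is represented by a nonzero morphism $u\colon\cE\to T$, with $\cE$ minimal. The morphism $u^\sharp\beta u\colon\cE\to\cE^\sharp$ vanishes in $\bR$. By Theorem~\ref{thm:ring}(c), it already vanishes in $\bD$. By \eqref{eq:polar}, the form $\beta(ux,uy)$ is then the polar part of a sesquilinear form on $\cE_F$. We may take this form to be $\eps$-hermitian, because $2$ is invertible. Lemma~\ref{lem:reduction} now lowers the degree. After finitely many such steps, the lower bound is reached.
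\end{proof}

\section{Conics, curves of genus one, and the plane}\label{sec:examples}

In this section $D=k$.

\subsection{Conics}
Let $X$ be the conic of a quaternion division algebra $Q$. Write $W^+(Q)$ and $W^-(Q)$ for the Witt groups of hermitian and skew-hermitian forms with respect to the canonical involution. Let $\cT$ be the bundle of rank~$2$ of \cite[Section~2]{QT}. It satisfies $\End\cT=Q$ and becomes $\OO(-1)^2$ over a splitting field. All degrees on $X$ are even.

Take first $\cL=\OO_X$. The only stable object of $\cS$ is $\OO_X$. We have $\nu=4$, and the minimal bundles are $\cT^*$ and the invertible sheaf of degree~$2$. The latter has no nonzero morphism to $\cT^*$, so Lemma~\ref{lem:fraction} with $E=\cT^*$ gives $\Delta=\End\cT^*\simeq Q$. The symmetric part of $\Ext^1(\cT^*,\cT)$ is $H^1(X,\operatorname{Sym}^2\cT)$, which has dimension~$3$. Hence $W^\pm(\Delta)\simeq W^\mp(Q)$, and \eqref{eq:six} reads
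\[
0\lra W^+(Q)\lra W(k)\lra W(F)\lra\bigoplus_\p W(k(\p))\lra W^-(Q)\lra0.
\]

Take next $\cL$ of degree $-2$. The only stable object of $\cS$ is $\cT$, and $W^\pm(\cT)\simeq W^\mp(Q)$; compare \cite[Section~3]{QT}. We have $\nu=2$, and the only minimal bundle is $\OO_X$. So $\Delta=k$, and \eqref{eq:six} reads
\[
0\lra W^-(Q)\lra W(F)\lra\bigoplus_\p W(k(\p))\lra W(k)\lra W^+(Q)\lra0.
\]

These sequences have the same terms as (1.2) and (1.3) in \cite{QT}; we do not compare $t$ with the formulas in coordinates given there. Theorem~\ref{thm:degree} adds that the least degree in the class of $z$ is $2\dim_Qt(z)_{\mathrm{an}}$ in the first case and $\dim_kt(z)_{\mathrm{an}}$ in the second.

\subsection{Curves of genus one}
Let $X$ be a smooth curve of genus one, of any index, with Jacobian $J$, and let $\cL=\OO_X$. Let $\alpha\in\operatorname{Br}(J)$ be the obstruction to the existence of a Poincar\'e sheaf on $X\times J$. The twisted Fourier--Mukai transform is an equivalence between $\bD$ and the derived category of $\alpha$-twisted sheaves on $J$; see \cite{AKW}. By Atiyah's classification \cite{At}, it matches $\bD_\cS$ with the complexes that have torsion cohomology.

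Therefore $\Delta$ is the central division algebra over $k(J)$ of class $\pm\alpha$, the sign depending on conventions. The transform commutes with duality up to the inversion of $J$, a twist and a shift (see \cite{Mu}), so $\tau$ restricts to the inversion on the center. Thus the cokernel of $\delta$ embeds in the Witt group of a finite-dimensional division algebra with an involution of the second kind. The self-dual stable bundles correspond to the closed points of $J[2]$, so the sums over $\cV$ in \eqref{eq:six} have at most four terms.

\subsection{The projective plane}

\begin{prop}
For $X=\PP^2$ and $\cL=\OO_X$, the ring $\Delta$ is the free skew field on two generators over $k$.
\end{prop}

\begin{proof}
The category $\bD$ is a Verdier quotient of $D^b(\PP^2)$ by \cite{Miy}. Since $\OO_X\in\cS$, it follows that $\bR$ is a Verdier quotient of $D^b(\PP^2)/\langle\OO_X\rangle$. By Beilinson's theorem \cite{Bei}, the latter is $D^b(\Lambda)$, where $\Lambda=\End(\OO(-1)\oplus\Omega(1))$ is the path algebra of the quiver with two vertices and three parallel arrows.

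We have $\nu=2$, and the duals of $\OO(-1)$ and $\Omega(1)$ are minimal. So both bundles become isomorphic to $E[-1]$ in $\bR$, and each arrow becomes invertible by Lemma~\ref{lem:mono}. As $\Lambda$ is hereditary, the kernel of $D^b(\Lambda)\to\bR$ is generated by two-term complexes of projective modules. By \cite{NR}, the ring $\End_\bR(\Lambda)\simeq M_2(\Delta)$ is then the universal localization of $\Lambda$ at the corresponding maps.

Inverting one arrow turns $\Lambda$ into $M_2(k\langle u,v\rangle)$. So $\Delta$ is a universal localization of the free algebra $k\langle u,v\rangle$. A matrix that becomes invertible over a division ring is full, and every full matrix is invertible over the free skew field; see \cite{Cohn}. We obtain a homomorphism from $\Delta$ to the free skew field. It is bijective because $\Delta$ is a division ring and its image contains $u$ and $v$.
\end{proof}

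For the plane, \eqref{eq:six} is thus a two-variable version of Milnor's exact sequence: the cokernel of the residue map on $W(k(x,y))$ embeds in the Witt group of a free skew field.

\end{document}
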